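\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bM}{\mathbf M}\newcommand{\bO}{\mathbf O}
\newcommand{\bR}{\mathbf R}\newcommand{\bZ}{\mathbf Z}\newcommand{\bW}{\mathbf W}
\newcommand{\bmm}{\mathbf m}\newcommand{\be}{\boldsymbol\epsilon}
\newcommand{\hg}{\hat\gamma}\newcommand{\hb}{\hat\beta}
\newcommand{\qm}{q_{\min}}
\newcommand{\avg}{\frac1n\sum_i}

\title{\textbf{Mediation Analysis without an Outcome Model in High Dimensions}}
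\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When mediators are as numerous as subjects and their effects are dense, existing inference for the indirect effect depends on a parametric model for the outcome. We show that no such model is needed. We keep a Gaussian linear model for $p$ mediators given an exposure and $d$ confounders, and we leave the outcome regression arbitrary. Neither this regression nor the mediator density ratio can be estimated consistently. Nevertheless, if the mediator covariance is known, a closed-form weighting estimator is exactly unbiased, $\sqrt n$-consistent and asymptotically normal at every ratio $p/n$. If the covariance is unknown, a second version is $\sqrt n$-consistent when $(p+d)/n$ stays below one. Both yield finite-sample confidence intervals.

We also determine the price of dropping the outcome model. In both cases the local minimax variance is exactly $e^{s^2}-1$, where $s^2$ is the variance of the product-of-coefficients estimator in the linear model. Beyond the proportional regime, with known covariance, the minimax squared error is $n^{-1/\zeta+o(1)}$ when $p=n(\log n)^\zeta$ and $\zeta\ge1$, and consistent estimation is possible if and only if $p\le n^{1+o(1)}$.
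\end{abstract}

\section{Introduction}

Mediation analysis asks how much of the effect of an exposure on an outcome is carried by intermediate variables. In omics and imaging studies there may be as many such variables as subjects, with no reason to believe that only a few matter. Lahiry, Mukherjee and Sur \cite{LMS} recently obtained $\sqrt n$-inference in this setting. They assume a Gaussian linear model with known covariance for the mediators, and a second Gaussian linear model for the outcome. The second model excludes binary outcomes, thresholds, and all interactions among the exposure, the mediators and the confounders. In this paper we remove it and determine what its removal costs.

For $i=1,\dots,n$ we observe an exposure $A_i\in\R$, confounders $C_i\in\R^d$, mediators $M_i\in\R^p$ and an outcome $Y_i\in\R$. We condition on the vectors $B_i=(A_i,C_i^\top)^\top$. The pairs $(M_i,Y_i)$ are independent, and
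\begin{equation}\label{model}
M_i=\beta_AA_i+\beta_CC_i+\epsilon_i,\qquad \epsilon_i\sim N(0,V),\qquad
\mu_i(m):=\E[Y_i\mid M_i=m].
\end{equation}
The functions $\mu_i$ are arbitrary. In particular, they may depend on $B_i$ in any way.

\subsection{Measures of mediation effects}

\begin{definition}[Global mediation effect]
The global mediation effect is $\gamma:=\gamma(1)$, where
\[
\gamma(t):=\avg\E\big[\mu_i(M_i+t\beta_A)-\mu_i(M_i)\big].
\]
\end{definition}

Under sequential ignorability \cite{IKY}, $\gamma$ is the average natural indirect effect of raising the exposure by one unit; see \cite{DH} for related effects of exposure shifts. If the outcome is linear with mediator coefficient $\theta_M$, then $\gamma=\beta_A^\top\theta_M$, the target of \cite{LMS}. For a randomized binary exposure, replacing $Y_i$ by $Y_i(1-A_i)/P(A_i=0)$ gives the usual pure indirect effect. If the $B_i$ are i.i.d.\ and $\mu_i=\mu(B_i,\cdot)$, then $\gamma$ differs from its population version by a centered i.i.d.\ average.

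\subsection{High-dimensional mediation and non-sparse models}

Semiparametric estimators of mediation effects \cite{TS}, and estimators that weight by a ratio of mediator densities \cite{Hong}, can do without a correct outcome model. They then need a consistent estimate of the density ratio. Learning the distributions is also the basis of the guarantees in \cite{AB} for the related problem of averaging an arbitrary function under covariate shift. Much of the high-dimensional mediation literature assumes sparsity instead; see, for example, \cite{ZWZ}.

Without sparsity, $\sqrt n$-inference in the proportional regime has been obtained for mediation effects in \cite{LMS}, and for treatment effects and missing data in \cite{JMSS,CLM}; see also \cite{CW}. These works use linear or generalized linear outcome models. The general debiasing method of \cite{CK} needs a dimension that is $o(n/\log^2n)$ in its regression applications. In the other direction, Lu \cite{Lu} shows that a linear regression coefficient cannot be estimated at the $\sqrt n$ rate when $p/n$ stays above one and the design covariance is unknown. We know of no earlier rate or efficiency bound for a mediation effect in the proportional regime with an unrestricted outcome regression.

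Our estimator rests on an old idea. Rosenbaum \cite{Ros} obtained unbiased weighting estimators by conditioning on the sufficient statistic of a model for treatment assignment. Huang and Janson \cite{HJ} used the same conditioning to construct knockoffs in high-dimensional Gaussian models. The conditional densities that we use are the unbiased density estimators of Ghurye and Olkin \cite{GO}. What is new is the analysis of their ratio in growing dimension, and the proof that it is optimal.

\subsection{Challenges in the mediation model}

With no structure on $\mu_i$, the information about $\gamma$ has to come through the identity
\begin{equation}\label{ipw}
\gamma=\avg\E[Y_i(w_i^0-1)],\qquad
w_i^0=\exp\big(\beta_A^\top V^{-1}\epsilon_i-\tfrac12\beta_A^\top V^{-1}\beta_A\big).
\end{equation}
When $p\asymp n$, the estimation error in the exponent is of constant order. A useful weight must therefore have a bias of order $n^{-1/2}$ against every bounded function, although it is far from $w_i^0$. All the estimated weights also depend on the same data, and the usual concentration and normal approximation tools do not apply directly, because $\mu_i$ need not be continuous.

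\subsection{Our Contributions}

\begin{enumerate}
\item We give a closed-form estimator that uses no sample splitting. It attains the $\sqrt n$ rate at every ratio $p/n$ when $V$ is known, and for $p+d\le(1-\varepsilon)n$ when $V$ is unknown. For bounded outcomes it comes with a confidence interval that is valid in finite samples (Theorem~\ref{thm:main}). For known $V$ it is asymptotically normal (Theorem~\ref{thm:clt}).
\item We find the exact local minimax variance, for known and for unknown $V$, and show that our estimator attains it (Theorem~\ref{thm:exact}).
\item The two dimension restrictions cannot be removed. No estimator is consistent if the confounders span $\R^n$, or if $V$ is unknown and unrestricted and $p+d>n$ (Proposition~\ref{prop:imp}).
\item For known $V$, we find the minimax risk beyond the proportional regime, up to the point where consistency is lost (Theorem~\ref{thm:all}).
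\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} lists the assumptions and Section~\ref{sec:main} states the results. Section~\ref{sec:outline} explains the proofs, and Section~\ref{sec:disc} discusses limitations. The theorems are proved in Appendix~\ref{app:main} and the technical lemmas in Appendix~\ref{app:tech}.

\subsection{Notations}
We write $|x|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_k$ for the $L^k$ norm of a random variable. For $S\succ0$, let $\|x\|_S^2=x^\top S^{-1}x$. The letter $Z$ denotes a standard normal variable, $\Phi$ its distribution function, and $\mathrm{He}_l$ the Hermite polynomials, with $\E\,\mathrm{He}_l(Z)^2=l!$. Constants $c,C>0$ do not depend on $n,p,d$ and may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and assumptions}
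Stack the observations as the rows of $\bB=[\bA,\bC]$, $\bM$ and $\bE=(\epsilon_i^\top)$. Suppose that $\bB$ has full column rank, and put
\[
H=\bB(\bB^\top\bB)^{-1}\bB^\top,\quad Q=I-H,\quad \nu=n-d-1,\quad
u=\bB(\bB^\top\bB)^{-1}e_1,\quad a=|u|^2 .
\]
The least squares estimator of $\beta_A$ is $\hb=\bM^\top u\sim N(\beta_A,aV)$. Let $r_i^\top$ be the rows of the residual matrix $\bR=Q\bM$, and let $S=\bR^\top\bR$. Define
\[
q_i=Q_{ii},\qquad q_i'=q_i-2u_i-a,\qquad \qm=\min_iq_i .
\]
Thus $1-q_i$ is the leverage of $B_i$, and $1-q_i'$ is the leverage of the shifted point $B_i+e_1$.

In \emph{Case I}, $V$ is known and we set $T=H\bM$. In \emph{Case II}, $V$ is unknown and we set $T=(H\bM,S)$. In each case $T$ is sufficient for the mediator model. Fix a constant $K>1$.

\begin{assumption}\label{a1} $\qm\ge1/K$ and $na\le K$.\end{assumption}
\begin{assumption}\label{a2} $\|\beta_A\|_V\le K$ and $\avg\E Y_i^4\le K$.\end{assumption}
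\begin{assumption}\label{a3} $p\le Kn$ in Case I, and $p\le(1-1/K)\nu$ in Case II.\end{assumption}

Assumption~\ref{a1} says that no subject is fitted exactly and that the exposure is not determined by the confounders. It holds with probability tending to one for well-conditioned Gaussian designs with $d/n\to c_2<1$. It implies $\nu\ge n/K$ and $|q_i'-q_i|\le Cn^{-1/2}$. Nothing is assumed about $\beta_C$ or about the spectrum of $V$.

\section{Main Results}\label{sec:main}

\subsection{Inference for the global mediation effect}

We assume throughout this subsection that all $q_i$ and $q_i'$ are positive, and that $p\le\nu-3$ in Case II. Under our assumptions this holds for large $n$.

\begin{algorithm}[H]
\caption{Conditional weighting estimator}
\begin{algorithmic}[1]
\State Regress $\bM$ on $\bB$ to obtain $\hb$, the residuals $r_i$ and $S$.
\State If $V$ is known, set
\begin{equation}\label{wI}
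w_i=\Big(\frac{q_i}{q_i'}\Big)^{p/2}\exp\Big(\frac{\|r_i\|_V^2}{2q_i}-\frac{\|r_i-\hb\|_V^2}{2q_i'}\Big).
\end{equation}
\State If $V$ is unknown, set
\begin{equation}\label{wII}
w_i=\min\bigg\{n,\ \Big(\frac{q_i}{q_i'}\Big)^{p/2}\Big(\frac{(1-\|r_i-\hb\|_S^2/q_i')_+}{1-\|r_i\|_S^2/q_i}\Big)^{(\nu-p-2)/2}\bigg\}.
\end{equation}
\State \Return $\hg=\avg Y_i(w_i-1)$.
\end{algorithmic}
\end{algorithm}

By sufficiency, the following quantities can be computed from the data:
\[
\hat\chi=\avg\E[(w_i-1)^2\mid T],\qquad \bar\pi=\avg\big(1-\E[w_i\mid T]\big),\qquad
\Lambda=(1+\sqrt{na})^2+\frac1{\qm}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] In Case I, $\E\hg=\gamma$ for all $n,p,d$ and all square-integrable outcomes.
\item[(b)] In both cases, under Assumptions \ref{a1}--\ref{a3}, $\E(\hg-\gamma)^2\le C/n$ for $n\ge n_0$. The constants $C,n_0$ depend only on $K$.
\item[(c)] In both cases, if $|Y_i|\le1$, then the interval
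\[
\hg\pm\Big[\bar\pi+\sqrt{2/(\alpha n)}\,\Big(\sqrt{2\hat\chi/\qm}+1+\sqrt\Lambda\Big)\Big]
\]
contains $\gamma$ with probability at least $1-\alpha$, for all $n,p,d$ and all parameter values. Under Assumptions \ref{a1}--\ref{a3} its expected length is $O(n^{-1/2})$.
\end{enumerate}
\end{theorem}

The next result covers the mediator model of \cite{LMS}. Let
\[
\hat\sigma_0^2=\avg Y_i^2(w_i-1)^2,\qquad
\hat\sigma^2=\frac{2\hat\sigma_0^2}{\qm}+\Big\{\Big(\frac\Lambda n\sum_iY_i^2w_i\Big)^{1/2}+\Big(\avg Y_i^2\Big)^{1/2}\Big\}^2 .
\]

\begin{theorem}\label{thm:clt}
In Case I, under Assumptions \ref{a1}--\ref{a3}, along any sequence with $n\Var(\hg)\to\sigma^2$,
\[
\sqrt n(\hg-\gamma)\xrightarrow{d}N(0,\sigma^2).
\]
Moreover $(\sigma^2-\hat\sigma^2)_+\to0$ in probability. If $\sup_{i,m}|\mu_i(m)|\to0$, then $\hat\sigma_0^2\to\sigma^2$ in probability.
\end{theorem}

Hence, when $\sigma>0$, the Wald interval based on $\hat\sigma$ has at least its nominal coverage asymptotically. For weak signals the interval based on $\hat\sigma_0$ is asymptotically exact.

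\subsection{The exact price of an arbitrary outcome}

For $b>0$ and $0<\delta\le1$, define the minimax risk
\[
\mathcal R_n(b,\delta)=\inf_{\tilde\gamma}\sup\E(\tilde\gamma-\gamma)^2 .
\]
The supremum is over all $\beta_C$, all $\beta_A$ with $\|\beta_A\|_V\le b$, and all outcome laws with $|Y_i|\le1$ and $|\mu_i|\le\delta$. In Case II it is also over all $V\succ0$.

\begin{theorem}\label{thm:exact}
Suppose that Assumption~\ref{a1} holds and that
\[
p/n\to c_1\in(0,\infty),\qquad d/n\to c_2\in[0,1),\qquad na\to\tau>0,\qquad \avg|q_i-(1-c_2)|\to0 .
\]
Define
\[
s^2=\frac{b^2+\tau c_1}{1-c_2}\quad\text{in Case I},\qquad
s^2=\frac{b^2+\tau c_1}{1-c_1-c_2}\quad\text{in Case II with }c_1+c_2<1 .
\]
Then, for every $\delta$,
\[
e^{s^2}-1\le\liminf_n n\mathcal R_n(b,\delta)\le\limsup_n n\mathcal R_n(b,\delta)\le e^{s^2}-1+C\delta^2,
\]
where $C$ does not depend on $\delta$. The upper bound is attained by $\hg$. In Case II with $c_1+c_2\ge1$, $n\mathcal R_n(b,\delta)\to\infty$.
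\end{theorem}

The number $s^2$ has a simple meaning. Suppose that $\|\beta_A\|_V=b$ and that the outcome is pure noise of unit variance. Then $s^2$ is the limiting variance of $\sqrt n\,\hb^\top\hat\theta_M$, where $\hat\theta_M$ is the moment estimator $V^{-1}\bR^\top Y/\nu$ in Case I and the least squares estimator $S^{-1}\bR^\top Y$ in Case II. Giving up linearity replaces $s^2$ by $e^{s^2}-1$. Formally setting $c_1=c_2=0$ gives the classical value $\Var(w_i^0)=e^{b^2}-1$.

\begin{proposition}\label{prop:imp}
Let the design be arbitrary. If $\operatorname{rank}\bC=n$, or if we are in Case II and $\operatorname{rank}\bC+p>n$, then $\mathcal R_n(b,1)\ge(2\Phi(b)-1)^2$.
\end{proposition}

\subsection{Beyond the proportional regime}

For $p\gg n$ the variance of $\hg$ grows exponentially in $p/n$. One can do much better by estimating $\gamma(t)$ at small shifts $t$ and extrapolating to $t=1$.

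\begin{theorem}\label{thm:all}
Consider Case I. Suppose that Assumption~\ref{a1} holds, that $\sum_iA_i^2\le Kn$, and that $A_i=0$ for at least $n/K$ subjects. Let $p\ge n\log n$ and
\[
k=1+\frac{\log n}{\log(p/n)} .
\]
There are $C,n_0$, depending only on $K$ and $b$, such that for $n\ge n_0$,
\[
C^{-k}k^{-k}\le\mathcal R_n(b,1)\le C^{k}k^{-k}.
\]
The upper bound needs only Assumption~\ref{a1}.
\end{theorem}

The minimax risk is nondecreasing in $p$, since one can always append mediators that are pure noise. Consider a balanced two-arm trial with an intercept, where $\tau=4$ and $c_2=0$. Theorems~\ref{thm:exact} and~\ref{thm:all} give the following picture for known $V$.
\begin{itemize}
\item The $\sqrt n$ rate is attainable if and only if $p=O(n)$. The local minimax variance is $e^{b^2+4c_1}-1$.
\item If $p=n(\log n)^\zeta$ with $\zeta\ge1$, then $\mathcal R_n(b,1)=n^{-1/\zeta+o(1)}$.
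\item Consistent estimation is possible if and only if $p\le n^{1+o(1)}$.
\end{itemize}

\section{Proof Outline}\label{sec:outline}

\subsection{Exact counterfactual mediators}
Define
\begin{equation}\label{star}
M_i^*=\bM^\top x_i,\qquad x_i=He_i+u+\sqrt{q_i'/q_i}\;Qe_i .
\end{equation}
Since $Hu=u$, we have $|x_i|^2=(1-q_i)+2u_i+a+q_i'=1$. Also $\bB^\top x_i=B_i+e_1$. Therefore $M_i^*$ has \emph{exactly} the law of $M_i+\beta_A$. We do not observe an outcome at $M_i^*$. However, the conditional laws of $M_i^*$ and $M_i$ given $T$ contain no unknown parameter, and $w_i$ is their density ratio. This removes the bias. The variance is controlled by an inequality of Brascamp--Lieb type, which asks for no regularity of $\mu_i$.

\subsection{Lower bounds}
We let the outcome depend on the mediators through one linear index that is aligned with the unknown $\beta_A$. The data reveal this index only partly, so two independent draws from its posterior have a correlation $\rho<1$. The information about the $l$th Hermite coefficient of the link function is then damped by $\rho^l$. Summing over $l$ produces the exponential in Theorem~\ref{thm:exact}. Keeping only high degrees produces Theorem~\ref{thm:all}.

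To treat unknown $V$, we regress each mediator on its predecessors and use diffuse priors. This is the triangular reduction of James and Stein \cite{JS}. The use of duality to annihilate low-degree polynomials follows \cite{CL}, and links with vanishing Hermite coefficients appear in \cite{DPLB}.

\section{Discussion}\label{sec:disc}

A model for the mediators is enough for $\sqrt n$-inference on the indirect effect, even when its parameters cannot be estimated consistently. The analysis has four limitations.

First, it relies on the Gaussian mediator model. Some model is unavoidable once the outcome is arbitrary, in the spirit of \cite{RR}, but we prove no robustness to its failure. Second, our intervals are conservative in general, and we prove asymptotic normality only for known $V$. Third, the exact constant is local, in that it concerns $\delta\to0$. For fixed $\delta$ we determine the order of the risk. Fourth, the lower bounds in Theorem~\ref{thm:exact} and Proposition~\ref{prop:imp} use large $\beta_C$ and, in Case II, ill-conditioned $V$. For a well-conditioned unknown $V$ and $p>n$, it would be interesting to know whether the linear-model exponent of \cite{Lu} persists for arbitrary outcomes.

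\appendix
\section{Proofs of Main Theorems}\label{app:main}

The weights are invariant under invertible linear transformations of the mediators. We therefore take $V=I$ when analyzing $\hg$.

\subsection{Proofs for the weighting estimator}

Let $N$ be an $n\times\nu$ matrix whose columns are an orthonormal basis of the range of $Q$. The vectors $y_i=N^\top e_i/\sqrt{q_i}$ have unit length, and $\|\sum_iy_iy_i^\top\|\le1/\qm$. The matrix $\bZ=N^\top\bM$ is standard Gaussian and independent of $H\bM$, and $r_i=\sqrt{q_i}\,\bZ^\top y_i$.

In Case II, write $\bZ=\bO S^{1/2}$. The matrix $\bO$ is uniform on the $\nu\times p$ matrices with orthonormal columns and is independent of $T$. Then $r_i=\sqrt{q_i}\,S^{1/2}U_i$ with $U_i=\bO^\top y_i$. The vector $U_i$ is distributed as the first $p$ coordinates of a uniform point on the unit sphere of $\R^\nu$. Its density is proportional to $(1-|x|^2)_+^{(\nu-p-2)/2}$.

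By \eqref{star},
\[
M_i=\bM^\top He_i+r_i,\qquad M_i^*=\bM^\top He_i+\hb+\sqrt{q_i'/q_i}\,r_i .
\]
So \eqref{wI}, and \eqref{wII} before it is capped at $n$, are the ratio of the conditional densities of $M_i^*$ and $M_i$ given $T$, evaluated at $M_i$. Let $w_i^*\in(0,\infty]$ be this ratio evaluated at $M_i^*$. Put $\pi_i=0$ in Case I and $\pi_i=(1-n/w_i^*)_+$ in Case II. For every function $f$ for which the expectations exist,
\begin{equation}\label{change}
\E[f(M_i)w_i\mid T]=\E[f(M_i^*)(1-\pi_i)\mid T].
\end{equation}
The same identity holds if $f$ also depends on $T$.

We use two lemmas. The first is the variance form of the Brascamp--Lieb inequalities in \cite{CLL,BCLM}; we include a proof for completeness.

\begin{lemma}\label{lem:frame}
Let $y_1,\dots,y_n$ be unit vectors with $\|\sum_iy_iy_i^\top\|\le L$, and let the $f_i$ be square integrable. For a standard Gaussian matrix $\bZ$,
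\[
\Var\sum_if_i(\bZ^\top y_i)\le L\sum_i\Var f_i(\bZ^\top y_i).
\]
The same holds with $\bO$ in place of $\bZ$ and $2L$ in place of $L$.
\end{lemma}

\begin{lemma}\label{lem:w}
Fix an integer $k\ge1$, and let $n$ be large in terms of $k$ and $K$.
\begin{enumerate}
\item[(a)] In Case I, under Assumption~\ref{a1} and for every $p$, $\E w_i^k\le\exp\{C_k(\|\beta_A\|_V^2+pa)\}$.
\item[(b)] In both cases, under Assumptions \ref{a1}--\ref{a3}, $\E w_i^k\le C_k$ and $\E\pi_i\le C_kn^{-k}$. Moreover, uniformly in the parameters,
\[
\avg\big|\E(w_i-1)^2-(e^{s_i^2}-1)\big|\to0 .
\]
Here $s_i^2=(\|\beta_A\|_V^2+pa)/q_i$ in Case I, and $s_i^2$ is this number times $\nu/(\nu-p)$ in Case II.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\E[Y_i\mid\bM]=\mu_i(M_i)$, part (a) follows from \eqref{change} and the law of $M_i^*$. For the other parts, use \eqref{change} to write $\hg-\gamma=D_1+D_2+D_3+D_4$, where
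\begin{align*}
D_1&=\avg\{Y_i-\mu_i(M_i)\}(w_i-1),\\
D_2&=\avg\big\{\mu_i(M_i)(w_i-1)-\E[\mu_i(M_i)(w_i-1)\mid T]\big\},\\
D_3&=\E\Big[\avg\{\mu_i(M_i^*)-\mu_i(M_i)\}\Bigm|T\Big]-\gamma,\qquad
D_4=-\avg\E[\mu_i(M_i^*)\pi_i\mid T].
\end{align*}
The variables $D_1$, $D_2$ and $D_3+D_4$ are orthogonal.

Given $\bM$, the summands of $D_1$ are independent and centered. Given $T$, the $i$th summand of $D_2$ is a function of $\bZ^\top y_i$ in Case I and of $\bO^\top y_i$ in Case II. Lemma~\ref{lem:frame} therefore gives
\begin{align}
n\E[D_1^2\mid T]&=\avg\E\big[\{Y_i-\mu_i(M_i)\}^2(w_i-1)^2\mid T\big],\label{D1}\\
n\E[D_2^2\mid T]&\le\frac2{\qm}\,\avg\E\big[\mu_i(M_i)^2(w_i-1)^2\mid T\big].\label{D2}
\end{align}
Adding these,
\begin{equation}\label{D12}
n\E[(D_1+D_2)^2\mid T]\le\frac2{\qm}\,\avg\E[Y_i^2(w_i-1)^2\mid T].
\end{equation}

The matrix with columns $x_i$ is $(H+u\mathbf1^\top)+Q\operatorname{diag}(\sqrt{q_i'/q_i})$. The two summands have orthogonal ranges and $q_i'\le1$, so $\|\sum_ix_ix_i^\top\|\le\Lambda$. Jensen's inequality and Lemma~\ref{lem:frame}, applied to $\bE$, give
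\begin{equation}\label{D3}
\sqrt n\|D_3\|_2\le\Big(\frac\Lambda n\sum_i\E\mu_i(M_i^*)^2\Big)^{1/2}+\Big(\avg\E\mu_i(M_i)^2\Big)^{1/2}.
\end{equation}

The law of $M_i^*$ has density $w_i^0$ with respect to that of $M_i$, and $w_i^0$ has bounded moments of every order. H\"older's inequality and Lemma~\ref{lem:w} give
\begin{gather*}
\E[Y_i^2(w_i-1)^2]\le C\|Y_i\|_3^2,\qquad \|\mu_i(M_i^*)\|_{5/2}\le C\|Y_i\|_3,\\
\|D_4\|_2\le\avg\|\mu_i(M_i^*)\|_{5/2}\|\pi_i\|_{10}.
\end{gather*}
Since $\|\pi_i\|_{10}\le C/n$, we conclude that
\begin{equation}\label{L3}
n\E(\hg-\gamma)^2\le C\Big(\avg\E|Y_i|^3\Big)^{2/3}.
\end{equation}
This proves (b).

If $|Y_i|\le1$, then $|D_4|\le\bar\pi$, the right side of \eqref{D12} is at most $2\hat\chi/\qm$, and that of \eqref{D3} is at most $1+\sqrt\Lambda$. Apply Chebyshev's inequality at level $\alpha/2$ to $D_1+D_2$, conditionally on $T$, and again to $D_3$. This gives the coverage in (c). The bound on the length follows from Lemma~\ref{lem:w}.
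\end{proof}

\subsection{Proof of asymptotic normality}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The estimator is linear in the outcomes. By \eqref{L3}, the outcomes $Y_i1\{|Y_i|>L\}$ contribute at most $C(K/L)^{2/3}$ to $n\Var\hg$. By H\"older's inequality, they contribute at most the same amount to the expectation of each average in $\hat\sigma^2$. It is therefore enough to treat bounded outcomes, and we assume $|Y_i|\le1$.

\medskip\noindent\emph{Two estimates.}
Regard $\ell=(\log w_i)_{i\le n}$ as a quadratic function of $\bE$, with Jacobian $J(\bE)$. In the direction $\Delta$, put $\dot\bR=Q\Delta$ and $\dot\beta=\Delta^\top u$. The derivative of $\ell_i$ is
\[
\Big(\frac1{q_i}-\frac1{q_i'}\Big)r_i^\top\dot r_i+\frac{\hb^\top\dot r_i+(r_i-\hb)^\top\dot\beta}{q_i'} .
\]
As a vector in $\R^n$, this has norm at most $C(\|\bR\|/\sqrt n+|\hb|)\|\Delta\|_F$. It is linear in $(\bR,\hb)=(Q\bE,\beta_A+\bE^\top u)$. Hence
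\begin{equation}\label{jac}
\|J(\bE)\|\le C\big(1+\|\bE\|/\sqrt n\big),\qquad \|J(\bE)-J(\bE')\|\le C\|\bE-\bE'\|/\sqrt n .
\end{equation}
Since $p\le Kn$, all moments of $\|\bE\|/\sqrt n$ are bounded.

Next, let $(\xi_i,\tilde Y_i)$ be independent pairs, with $\xi_i$ a standard Gaussian vector and $|\tilde Y_i|\le1$. Let the $\omega_i$ be smooth functions of $(\xi_1,\dots,\xi_n)$. Apply the Efron--Stein inequality. In its $j$th term, bound the variance of $\tilde Y_j\omega_j$ by the second moment, and apply the Gaussian Poincar\'e inequality in $\xi_j$ to the remaining sum. This gives
\begin{equation}\label{ES}
\Var\sum_i\tilde Y_i\omega_i\le2\sum_j\E\omega_j^2+2\sum_j\E\Big|\sum_{i\ne j}\tilde Y_i\nabla_j\omega_i\Big|^2 .
\end{equation}
Suppose that $\nabla\omega_i$ equals $c_i$ times the $i$th row of a matrix $G$. Adding and subtracting the terms $i=j$ shows that the last sum is at most $4\E[\|G\|^2\sum_ic_i^2]$. Sums of such gradients are handled by the triangle inequality.

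\medskip\noindent\emph{Step 1: perturbing the weights.}
Fix $t\in(0,1)$ and write $\bE=\sqrt{1-t}\,\bE'+\sqrt t\,\Xi$, where $\bE'$ and $\Xi$ are independent and standard Gaussian. Let $w_i'=e^{\ell_i(\bE')}$.

The polynomial $\ell_i$ has degree two, and its variance is bounded by \eqref{jac}. Hence $\|\ell_i(\bE)-\ell_i(\bE')\|_2\le C\sqrt t$, and by hypercontractivity the same holds in $L^8$. Lemma~\ref{lem:w} then gives $\|w_i-w_i'\|_4\le C\sqrt t$.

Write $J_i$ for the $i$th row of $J$. The gradient of $w_i-w_i'$ in $\Xi$ is $\sqrt t\,w_iJ_i(\bE)$. Its gradient in $\bE'$ is
\[
(\sqrt{1-t}\,w_i-w_i')J_i(\bE)+w_i'\{J_i(\bE)-J_i(\bE')\}.
\]
By \eqref{jac} and \eqref{ES}, the variance of $n^{-1/2}\sum_iY_i(w_i-w_i')$ is at most $Ct$. So it suffices to prove, for each fixed $t$, that
\[
W'=n^{-1/2}\sum_iY_i(w_i'-1)
\]
is asymptotically normal after centering. We may pass to a subsequence along which the variances below converge.

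\medskip\noindent\emph{Step 2: the rough part.}
Given $\bE'$, the $Y_i$ are independent, with means $m_i(\epsilon_i')$ and variances $v_i(\epsilon_i')\le1$. Put
\[
F(\bE')=n^{-1/2}\sum_im_i(\epsilon_i')(w_i'-1).
\]
The conditional variance of $W'-F$ is $\avg v_i(\epsilon_i')(w_i'-1)^2$. By \eqref{ES}, this quantity has variance $O(1/n)$. Also $n^{-3/2}\sum_i\E|w_i'-1|^3\to0$. By Lyapunov's theorem, the conditional characteristic function of $W'-F$ converges in probability to that of a fixed centered Gaussian law.

\medskip\noindent\emph{Step 3: the smooth part.}
The function $m_i$ is a Gaussian convolution of a bounded function. Its gradient and the operator norm of its Hessian are therefore bounded by a constant $C_t$. The second bound in \eqref{jac} gives $\|\sum_ic_i\nabla^2\ell_i\|\le C\max_i|c_i|$. By the chain rule,
\[
|\nabla F|\le C_t\Big(1+\frac{|w'|}{\sqrt n}\Big)(1+\|J\|),\qquad
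\|\nabla^2F\|\le\frac{C_t}{\sqrt n}\big(1+\max_iw_i'\big)(1+\|J\|)^2 .
\]
The $L^4$ norms $\kappa_1,\kappa_2$ of the two left sides satisfy $\kappa_1=O(1)$ and $\kappa_2=o(1)$, because $\|\max_iw_i'\|_8\le Cn^{1/8}$.

The second order Poincar\'e inequality \cite[Theorem 2.2]{Cha} states that a $C^2$ function $F$ of a standard Gaussian vector is within total variation distance $2\sqrt5\,\kappa_1\kappa_2/\Var F$ of the Gaussian law with the same mean and variance. Hence $F-\E F$ has a Gaussian limit, which is degenerate if $\Var F\to0$. Since $F$ is a function of $\bE'$, Step 2 shows that $W'-\E W'$ is asymptotically normal, with variance $\lim\Var W'$. Letting $t\to0$ proves the first claim.

\medskip\noindent\emph{Variance estimates.}
By \eqref{ES}, each of the three averages in $\hat\sigma^2$ differs from its expectation by $o_P(1)$. By \eqref{change}, $\E\mu_i(M_i^*)^2\le\E[Y_i^2w_i]$. The second claim now follows from \eqref{D12} and \eqref{D3}. If $|\mu_i|\le\delta$, then \eqref{D1}, \eqref{D2} and \eqref{D3} give $n\Var\hg=\E\hat\sigma_0^2+O(\delta^2)$. This proves the last claim.
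\end{proof}

\subsection{Proofs for the exact minimax variance}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Upper bound.} Suppose that $|Y_i|\le1$ and $|\mu_i|\le\delta$. By \eqref{D1} and Lemma~\ref{lem:w}, $n\E D_1^2\le e^{s^2}-1+o(1)$ uniformly over the class. By \eqref{D2}, \eqref{D3} and $\|D_4\|_2\le C\delta/n$, the other terms contribute at most $C\delta^2$.

\medskip\noindent\emph{Lower bound: the prior.}
Take $V=I$ in Case I, and assume for now that $c_1+c_2<1$ in Case II. Generate the columns of $\bM$ in turn by
\begin{equation}\label{tri}
\bmm_j=\beta_j\bA+\bW_j\phi_j+\be_j,\qquad \be_j\sim N(0,I_n).
\end{equation}
Here $\bW_j=\bC$ in Case I and $\bW_j=[\bC,\bmm_1,\dots,\bmm_{j-1}]$ in Case II. In Case II this is the model \eqref{model} with $V=LL^\top$ and $\beta_A=L\beta$ for a unit lower triangular matrix $L$. In both cases $\|\beta_A\|_V=|\beta|$, and shifting $M_i$ by $\beta_A$ shifts the innovations $(\epsilon_{ij})_{j\le p}$ by $\beta$.

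Fix $b_0\in(0,b)$. Give the parameters independent priors $\beta_j\sim N(0,b_0^2/p)$ and $\phi_j\sim N(0,\varsigma_j^2I)$, with $\varsigma_j$ to be chosen large. Then $|\beta|\le b$ with probability tending to one. Let $\vartheta_j=1$ in Case I and $\vartheta_j=1-j/\nu$ in Case II, and define the index
\[
z_i=\sum_{j=1}^p\vartheta_j^{-2}\beta_j\epsilon_{ij}.
\]
For given parameters, $z_i$ is a fixed linear function of $(B_i,M_i)$. Put
\begin{gather*}
\Theta=\lim\frac1p\sum_j\vartheta_j^{-2},\qquad \lambda=\frac{b_0^2}{b_0^2+\tau c_1},\\
\sigma_z^2=b_0^2\lim\frac1p\sum_j\vartheta_j^{-4},\qquad
\kappa=b_0^2\Theta,\qquad r=b_0^2\lambda(1-c_2)\Theta .
\end{gather*}
We have $\Theta=1$ in Case I and $\Theta=(1-c_2)/(1-c_1-c_2)$ in Case II. Hence $\kappa^2/r$ equals $s^2$ with $b_0$ in place of $b$. Let $(Z_1,Z_2)$ be a centered Gaussian pair with variances $\sigma_z^2$ and covariance $r$.

\begin{lemma}\label{lem:rep}
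Let $(z_i')$ be drawn from the conditional law of $(z_i)$ given $\bM$, independently of $(z_i)$ given $\bM$. The numbers $\varsigma_j=\varsigma_{j,n}$ can be chosen so that, for every bounded Lipschitz function $g$,
\[
\avg g(z_i)g(z_i')\xrightarrow{P}\mathcal I:=\E[g(Z_1)g(Z_2)].
\]
\end{lemma}

Fix such a $g$ and a number $h_0>0$. For $|h|\le h_0$, let $Y_i\in\{-1,1\}$ have conditional mean $hg(z_i)/\sqrt n$. This is at most $\delta$ in absolute value for large $n$. Under the prior, $\sum_j\vartheta_j^{-4}\beta_j^2\to\sigma_z^2$ and $\sum_j\vartheta_j^{-2}\beta_j^2\to\kappa$ in probability. Therefore
\begin{equation}\label{slope}
\sqrt n\,\gamma=h\Gamma+o_P(1),\qquad \Gamma:=\E[g(Z_1+\kappa)-g(Z_1)],\qquad
\sqrt n|\gamma|\le2h_0\|g\|_\infty .
\end{equation}

\medskip\noindent\emph{Reduction to a one-parameter experiment.}
Let $\mathbb P_h$ be the law of $(\bM,Y)$ after integrating out the prior. Under $\mathbb P_0$, the $Y_i$ are fair signs independent of $\bM$. The density $L_h=d\mathbb P_h/d\mathbb P_0$ is the average of $\prod_i\{1+hY_ig(z_i)/\sqrt n\}$ over the conditional law of $z$ given $\bM$. Put
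\[
\bar g_i=\E[g(z_i)\mid\bM],\qquad \bar L_h=\prod_i(1+hY_i\bar g_i/\sqrt n).
\]
Averaging over the signs gives
\[
\E_0(L_h-\bar L_h)^2=\E\Big[\prod_i\Big(1+\frac{h^2g(z_i)g(z_i')}n\Big)-2\prod_i\Big(1+\frac{h^2g(z_i)\bar g_i}n\Big)+\prod_i\Big(1+\frac{h^2\bar g_i^2}n\Big)\Big].
\]
The averages $\avg g(z_i)\bar g_i$ and $\avg\bar g_i^2$ are conditional expectations of the bounded average in Lemma~\ref{lem:rep}, so they also converge to $\mathcal I$. The three products are bounded and converge in probability to $e^{h^2\mathcal I}$. Hence $\mathbb P_h$ and $\bar L_h\mathbb P_0$ are asymptotically equal in total variation, uniformly in $|h|\le h_0$.

The family $\bar L_h\mathbb P_0$ has Fisher information
\[
\E\avg\frac{\bar g_i^2}{1-h^2\bar g_i^2/n}\to\mathcal I .
\]
Give $h$ the density $h_0^{-1}\cos^2(\pi h/2h_0)$ on $[-h_0,h_0]$. The van Trees inequality \cite{GL} bounds the Bayes squared error for $h$ from below by the reciprocal of the sum of the average Fisher information and the information $\pi^2/h_0^2$ of this prior.

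By \eqref{slope}, we may clip any estimator of $\sqrt n\gamma$ to $[-2h_0\|g\|_\infty,2h_0\|g\|_\infty]$ without increasing its loss. The loss is then bounded. So the total variation error, the event $|\beta|>b$ and the remainder in \eqref{slope} change the Bayes risk by $o(1)$. We obtain
\[
\liminf_nn\mathcal R_n(b,\delta)\ge\frac{\Gamma^2}{\mathcal I+\pi^2/h_0^2}.
\]

\medskip\noindent\emph{Choice of the link.}
For $g_0(z)=\exp\{\kappa z/r-\kappa^2\sigma_z^2/(2r^2)\}-1$, Gaussian integration gives
\[
\Gamma=\mathcal I=e^{\kappa^2/r}-1 .
\]
Take $g=\min(g_0,L)$, which is bounded and Lipschitz. Let $h_0\to\infty$, then $L\to\infty$, and then $b_0\uparrow b$. This proves the lower bound.

Finally, consider Case II with $c_1+c_2\ge1$. Monotonicity in $p$ lets us apply the bound with any $c_1'<1-c_2$. It diverges as $c_1'\uparrow1-c_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imp}]
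Use \eqref{tri} with $\beta_j=0$ and $\phi_j=0$ for $j<p$, and with $\beta_p=b$ and $\phi_p\sim N(0,\varsigma^2I)$. By hypothesis, $\bW_p$ has rank $n$ almost surely. So the joint law of $(\bM,\be_p)$ approaches the product of its marginals in total variation as $\varsigma\to\infty$. The two hypotheses $Y_i=\pm\operatorname{sign}(\epsilon_{ip})$ then give the same law of the data in the limit, while $\gamma=\pm(2\Phi(b)-1)$.
\end{proof}

\subsection{Proof for the regime $p\ge n\log n$}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $V=I$.

\medskip\noindent\emph{Upper bound.}
Since $\mathcal R_n\le4$, we may assume $k\ge2$. Let $J=\lfloor k\rfloor-1$. Then $(p/n)^J\le n$ and $J\le p/n$. Put $t_*=\sqrt{Jn/p}\le1$.

For $0<t\le t_*$, apply the estimator with $A_i/t$ in place of $A_i$. This replaces $\beta_A$ by $t\beta_A$ and $a$ by $t^2a$, and it preserves Assumption~\ref{a1}. The resulting $\hg(t)$ is unbiased for $\gamma(t)$. By \eqref{D12}, \eqref{D3} and Lemma~\ref{lem:w}(a),
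\[
\Var\hg(t)\le\frac Cn\,e^{Ct^2(b^2+pa)}\le\frac{C^J}n .
\]
Set $\hg(0)=0$. Let $\tilde\gamma$ be the value at $1$ of the polynomial of degree $J$ that interpolates $\hg$ at the nodes $t_l=lt_*/J$, $0\le l\le J$. The absolute values of the Lagrange coefficients sum to at most
\[
\sum_{l=0}^J\frac{(J/t_*)^J}{l!\,(J-l)!}\le\Big(\frac{2e}{t_*}\Big)^J .
\]
Hence $\Var\tilde\gamma\le C^Jt_*^{-2J}/n\le C^JJ^{-J}$.

Differentiating the Gaussian density gives $|\gamma^{(l)}(t)|\le b^l\,\E|\mathrm{He}_l(Z)|\le b^l\sqrt{l!}$ for all $t$ and all $l\ge1$. By the interpolation remainder formula, the bias of $\tilde\gamma$ is at most $b^{J+1}/\sqrt{(J+1)!}$. Since $k-2\le J\le k$, the risk is at most $C^kk^{-k}$.

\medskip\noindent\emph{Lower bound.} We need a bounded link with no low-degree component.

\begin{lemma}\label{lem:link}
For every $J\ge1$ there is a measurable $g$ with $|g|\le1$ such that $\E[g(Z)Z^l]=0$ for $0\le l<J$ and $\E g(Z+b)\ge C^{-J}/\sqrt{J!}$. The constant $C$ depends only on $b$.
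\end{lemma}

Let $\omega=Kb^2n/p$, which is small for large $n$, and put
\[
J=\max\Big\{2,\ \Big\lceil\frac{\log n}{\log(1/4\omega)}\Big\rceil\Big\},\qquad\text{so that}\quad n(4\omega)^J\le1 .
\]
Draw $v$ uniformly from $\{\pm p^{-1/2}\}^p$, and set $\beta_A=bv$ and $\beta_C=0$. The outcomes take values in $\{-1,1\}$. For the $n_*\ge n/K$ subjects with $A_i=0$, let $\mu_i(m)=\pm g(v^\top m)/10$. For the others let $\mu_i=0$. Call the two mixtures $\mathbb P_\pm$. Under them,
\[
\gamma=\pm\frac{n_*}{10n}\,\E g(Z+b).
\]

Let $\mathbb P_0$ have the same law of $\bM$, with outcomes that are independent fair signs. Let $v,v'$ be two conditionally independent draws from the posterior given $\bM$. The mediators of the subjects with $A_i=0$ are standard Gaussian and independent of $(v,v')$. Expand $g$ in orthonormal Hermite polynomials, with coefficients $g_l$. Then
\[
1+\chi^2(\mathbb P_\pm\|\mathbb P_0)=\E\Big(1+\frac1{100}\sum_{l\ge J}g_l^2\,(v^\top v')^l\Big)^{n_*}\le\E\exp\Big(\frac n{100}|v^\top v'|^J\Big).
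\]

The data about the sign $\sqrt p\,v_j$ reduce to one observation $X_j\sim N(\sqrt{\omega'p}\,v_j,1)$, where $\omega'=b^2\sum_iA_i^2/p\le\omega$. So the signs $pv_jv_j'$ are i.i.d., with mean
\[
\E\tanh^2(\sqrt{\omega'}X_j)\le\omega'(1+\omega')\le2\omega .
\]
Let $\xi=v^\top v'-\E[v^\top v']$. By Hoeffding's lemma, $\xi$ is sub-Gaussian with variance proxy $1/p$. Consider separately the cases $|\xi|\le2\omega$ and $|\xi|>2\omega$. Using $|v^\top v'|\le1$ and $J\ge2$, we get $|v^\top v'|^J\le(4\omega)^J+4\xi^2$. Therefore
\[
1+\chi^2(\mathbb P_\pm\|\mathbb P_0)\le e^{1/100}\Big(1-\frac{8n}{100p}\Big)^{-1/2}\le\frac54 .
\]
It follows that the total variation distance between $\mathbb P_+$ and $\mathbb P_-$ is at most $1/2$. Le Cam's two-point bound gives $\mathcal R_n(b,1)\ge C^{-J}/J!$.

Finally, $J\le k+1+Ck/\log(p/n)$, and $\log k\le C\log(p/n)$ because $p/n\ge\log n$. Hence $J\log J\le k\log k+Ck$, and the lower bound follows.
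\end{proof}

\section{Proofs of the Technical Lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
In the Gaussian case, let $f_{i,l}$ be the component of $f_i$ of Hermite degree $l$. The variance of the sum is
\[
\sum_{l\ge1}\sum_{i,j}(y_i^\top y_j)^l\langle f_{i,l},f_{j,l}\rangle .
\]
By Schur's inequality, an entrywise power of a correlation matrix has operator norm at most that of the matrix itself. Here that norm is at most $L$, which proves the first claim.

For the second claim, realize $\bO$ as the first $p$ columns of a Haar matrix $U\in SO(\nu)$. Give the skew-symmetric matrices the norm $|X|^2=\|X\|_F^2/2$, and define the gradient by
\[
\langle\nabla F(U),X\rangle=\frac d{dt}F(e^{tX}U)\Big|_{t=0}.
\]
Let $\E_i$ be conditional expectation given $U^\top y_i$. It averages over left multiplication by the stabilizer of $y_i$, so it commutes with the Laplacian. Let $\Pi_i$ be the projection onto the orthogonal complement of $\{X:Xy_i=0\}$. Then $\nabla\E_iF$ lies in the range of $\Pi_i$. Also $|\Pi_iX|=|Xy_i|$, so $\sum_i|\Pi_iX|^2\le2L|X|^2$.

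Let $F$ be an eigenfunction of the Laplacian with eigenvalue $-\lambda<0$. Then
\[
\lambda\|\E_iF\|_2^2=\E\langle\nabla\E_iF,\Pi_i\nabla F\rangle\le\sqrt\lambda\,\|\E_iF\|_2\,\|\Pi_i\nabla F\|_2 .
\]
Summing the resulting bounds $\lambda\|\E_iF\|_2^2\le\|\Pi_i\nabla F\|_2^2$ gives $\sum_i\|\E_iF\|_2^2\le2L\|F\|_2^2$. Since each $\E_i$ preserves the eigenspaces, this holds for every centered $F$. Center the $f_i$ and take $F=\sum_if_i$. Then
\[
\|F\|_2^2=\sum_i\E[f_i\,\E_iF]\le\Big(\sum_i\|f_i\|_2^2\Big)^{1/2}\sqrt{2L}\,\|F\|_2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
Take $V=I$ and let $\eta=q_i'/q_i-1$. We have $|\eta|\le C(|u_i|+a)\le C\sqrt a$, so $\sqrt n|\eta|\le C$ for all $i$. Since $\sum_iu_i^2=a\le K/n$, we also have $\sqrt n|\eta|\le Cn^{-1/4}$ for all but $K\sqrt n$ indices. It is enough to prove the limit in (b) for these typical indices.

\medskip\noindent\emph{Case I.} A Gaussian integral gives
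\[
\E[w_i^k\mid T]=\big[(1+\eta)^{k-1}\{1-(k-1)\eta\}\big]^{-p/2}\exp\Big(\frac{k(k-1)|\hb|^2}{2q_i\{1-(k-1)\eta\}}\Big).
\]
The first factor is $\exp\{O(p\eta^2)\}$. For $2xa<1$,
\[
\E e^{x|\hb|^2}=(1-2xa)^{-p/2}\exp\Big(\frac{x|\beta_A|^2}{1-2xa}\Big).
\]
These formulas give (a). With $k=2$ and $\E w_i=1$, they give (b).

\medskip\noindent\emph{Case II.} Put $U=U_i$, $\theta=S^{-1/2}\hb/\sqrt{q_i}$ and $\hat s^2=\nu|\theta|^2$. The variable $\hb^\top S^{-1}\hb$ is distributed as $|\hb|^2$ divided by an independent $\chi^2_{\nu-p+1}$ variable. Hence $\hat s^2-s_i^2\to0$ in probability, and $\hat s\le C$ except with probability $Ce^{-cn}$.

With $m=(\nu-p-2)/2$, evaluating the density ratio at $M_i^*$ gives
\[
w_i^*=(1+\eta)^{-p/2}\Big(1-\frac{D}{1-|U|^2}\Big)_+^{-m},\qquad
D=|\theta|^2+2\sqrt{1+\eta}\;\theta^\top U+\eta|U|^2 .
\]
Define
\[
\xi_1=\sqrt\nu\,\theta^\top U/|\theta|,\qquad \xi_2=\sqrt\nu\,(|U|^2-p/\nu).
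\]
By concentration on the sphere, these are sub-Gaussian given $T$, with absolute constants. The variable $\xi_1$ is independent of $T$ and converges in law to $N(0,1)$. The event
\[
\mathcal G=\{\hat s\le C,\ |\xi_1|+|\xi_2|\le n^{1/8}\}
\]
has probability at least $1-Ce^{-cn^{1/4}}$. On $\mathcal G$,
\[
\frac m{1-|U|^2}=\frac\nu2\Big\{1+O\Big(\frac{1+|\xi_2|}{\sqrt n}\Big)\Big\},\qquad
\frac{\nu D}2=\frac{\hat s^2}2+\sqrt{1+\eta}\,\hat s\xi_1+\frac{\eta p}2+\frac{\eta\sqrt\nu\,\xi_2}2,
\]
and $mD^2=O(n\eta^2+n^{-3/4})$. Expand the two logarithms in $\log w_i^*$. The terms $\pm\eta p/2$ cancel, and we obtain
\begin{equation}\label{logw}
\log w_i^*=\hat s\xi_1+\hat s^2/2+O\big(\sqrt n|\eta|(1+|\xi_2|)+n^{-1/4}\big)\qquad\text{on }\mathcal G .
\end{equation}
In particular, $w_i^*1_{\mathcal G}$ has bounded moments of every order. So $\E\pi_i\le P(w_i^*>n)\le C_kn^{-k}$.

By \eqref{change}, $\E w_i^{k+1}=\E[\min(w_i^*,n)^k(1-\pi_i)]$. The complement of $\mathcal G$ contributes at most $Cn^ke^{-cn^{1/4}}$, so these moments are bounded. For typical indices, \eqref{logw} and uniform integrability give $\E w_i^2-e^{s_i^2}\to0$. Also $\E w_i=1-\E\pi_i\to1$. All these estimates are uniform in the parameters, and (b) follows.
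\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
\emph{The two draws.}
Given $\bM$, the posterior of the pairs $(\beta_j,\phi_j)$ is a product over $j$, and its $j$th factor depends only on $\bmm_1,\dots,\bmm_j$. We can therefore generate the truth $(\beta_j,\be_j)$ and the second draw $(\beta_j',\be_j')$ one column at a time.

Let $Q_j$ be the projection onto the orthogonal complement of the columns of $\bW_j$, and put
\[
a_j=|Q_j\bA|^{-2},\qquad f_j=\sqrt{a_j}\,Q_j\bA,\qquad \lambda_j=\frac{b_0^2/p}{b_0^2/p+a_j}.
\]
Condition on the earlier columns and let $\varsigma_j\to\infty$. The law of $(\beta_j,\be_j,\beta_j',\be_j')$ is Gaussian, and it converges to the law given by
\begin{gather*}
\beta_j'\mid\beta_j,\be_j\ \sim\ N\big(\lambda_j(\beta_j+\sqrt{a_j}\,f_j^\top\be_j),\ \lambda_ja_j\big),\\
\be_j'=Q_j\{\be_j+(\beta_j-\beta_j')\bA\}+(I-Q_j)\tilde\be_j,
\end{gather*}
where $\tilde\be_j$ is an independent standard Gaussian vector. The convergence is in total variation, because all these laws are supported on the same subspace and the limit is nondegenerate there.

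Choose $\varsigma_1,\varsigma_2,\dots$ in turn so that the total error is at most $1/n$. We may then work with the limiting law. Note that $Q_j$ depends only on $\bC$ and, in Case II, on the vectors $\beta_l\bA+\be_l$ with $l<j$.

Given the past, $(\beta_j,\be_j)$ and $(\beta_j',\be_j')$ each have the prior law, and
\[
\E[\beta_j\beta_j']=\lambda_jb_0^2/p,\qquad
\E[\be_j\be_j'^\top]=Q_j-\lambda_jf_jf_j^\top,\qquad
\E[\beta_j'\be_j]=\E[\beta_j\be_j']=\lambda_j\sqrt{a_j}\,f_j .
\]
Since $\lambda_ja_j\le b_0^2/p$, Isserlis' formula gives, for any subjects $i$ and $l$,
\begin{equation}\label{iss}
\E[\beta_j\epsilon_{ij}\,\beta_j'\epsilon_{lj}'\mid\text{past}]=\frac{b_0^2}p\Big\{\lambda_j(Q_j)_{il}+O\big(|(f_j)_i(f_j)_l|\big)\Big\}.
\end{equation}

\medskip\noindent\emph{The limits of $\lambda_j$ and $Q_j$.}
Let $(i,l)$ be a uniformly random pair of distinct subjects. Since $f_j$ is a unit vector and $Q_j$ is a projection, $\E(f_j)_i^2=1/n$ and $\E(Q_j)_{il}^2\le1/(n-1)$. We claim that, uniformly in $j$,
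\begin{equation}\label{claim}
\E|\lambda_j-\lambda\vartheta_j|\to0,\qquad \E|(Q_j)_{ii}-(1-c_2)\vartheta_j|\to0 .
\end{equation}
In Case I we have $a_j=a$ and $Q_j=Q+f_jf_j^\top$, so \eqref{claim} follows from the hypotheses.

In Case II, $Q_j-f_jf_j^\top$ projects onto a uniformly random subspace of codimension $j-1$ in the range of $Q$. Its $i$th diagonal entry is $q_i$ times a Beta variable with mean $1-(j-1)/\nu$ and variance $O(1/n)$. This gives the second limit.

For the first limit, let $\tilde\bW$ have columns $\beta_{j'}\bA+\be_{j'}$ for $j'<j$. Block inversion gives
\[
a_j=a+x^\top(\tilde\bW^\top Q\tilde\bW)^{-1}x,\qquad x=\tilde\bW^\top u\sim N\big(0,(b_0^2/p+a)I_{j-1}\big).
\]
The matrix $\tilde\bW^\top Q\tilde\bW$ is standard Wishart with $\nu$ degrees of freedom and is independent of $x$. Hence $b_0^2/p+a_j$ is distributed as
\[
(b_0^2/p+a)\big(1+\chi^2_{j-1}/\chi^2_{\nu-j+2}\big),
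\]
with independent chi-squared variables. The second factor is $1/\vartheta_j+o_P(1)$, which proves \eqref{claim}.

\medskip\noindent\emph{Conclusion.}
The vector $(z_i,z_i',z_l,z_l')$ is a sum over $j$ of martingale differences whose fourth moments are $O(p^{-2})$. The conditional variances of each coordinate sum to $\sigma_z^2+o(1)$. By \eqref{iss} and \eqref{claim}, the conditional covariances between $z_i$ and $z_i'$ sum to
\[
\frac{b_0^2}p\sum_j\vartheta_j^{-4}\cdot\lambda\vartheta_j\cdot(1-c_2)\vartheta_j+o_P(1)=r+o_P(1),
\]
and likewise for subject $l$. Those between different subjects sum to $o_P(1)$. By the martingale central limit theorem, the vector converges in law to two independent copies of $(Z_1,Z_2)$. The first two moments of $\avg g(z_i)g(z_i')$ therefore converge to $\mathcal I$ and $\mathcal I^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $w(z)=e^{bz-b^2/2}=\sum_lb^l\,\mathrm{He}_l(z)/l!$, so that $\E g(Z+b)=\E[g(Z)w(Z)]$. By $L^1$--$L^\infty$ duality, the largest value of this expectation under the stated constraints is $\inf_P\|w-P\|_1$, where $P$ ranges over polynomials of degree less than $J$.

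Fix $P$ and let $f=w-P$. Its components of degree at least $J$ are those of $w$, so $\|f\|_2\ge b^J/\sqrt{J!}$. Gaussian hypercontractivity and the bound $l!\ge J!\,(l-J)!$ give
\[
\|f\|_4\le3^{J/2}\|f\|_2+\sum_{l\ge J}\frac{(\sqrt3\,b)^l}{\sqrt{l!}}\le C\,3^{J/2}\|f\|_2 .
\]
By H\"older's inequality, $\|f\|_1\ge\|f\|_2^3/\|f\|_4^2\ge c\,3^{-J}b^J/\sqrt{J!}$.
\end{proof}

\end{document}
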